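\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Biased tug-of-war: a short proof]{Biased tug-of-war and the biased infinity Laplacian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U\subset\R^n$ be a domain whose closure is compact in the path metric. Peres, Pete and Somersille showed that every Lipschitz function on $\p U$ has a unique extension solving
$$\Delta_\infty u+\beta|\nabla u|=0$$
in the viscosity sense, and that this extension is the uniform limit of the values of biased tug-of-war. We give a short, self-contained proof of this theorem and of its version for length spaces.

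The proof rests on one discrete comparison lemma, which allows discontinuous functions and errors tending to zero. It is proved by taking the lexicographically largest point of a compact subset of $\R^3$. At the step size of the game, the lemma shows that the game has a value. At a fixed larger scale, it shows that the values form a Cauchy family and that any solution is their limit. We use no martingales, no auxiliary games, and neither Perron's method nor the Arzel\`a--Ascoli theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The {\bf infinity Laplacian} of a smooth function with nonzero gradient is
$$\Delta_\infty u:=|\nabla u|^{-2}\sum_{i,j=1}^n u_{x_i}u_{x_ix_j}u_{x_j}.$$
The equation $\Delta_\infty u=0$ arose in Aronsson's work on Lipschitz extensions \cite{Ar}. Jensen \cite{Jensen} proved that its viscosity solutions are determined by their boundary values, and Crandall, Evans and Gariepy \cite{CEG} characterized them by comparison with cones. Peres, Schramm, Sheffield and Wilson \cite{PSSW} then obtained them as limits of the values of a random-turn game, tug-of-war.

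Playing this game with a slightly unfair coin leads to the {\bf biased equation}
\begin{equation}\label{e.pde}
\Delta_\infty u+\beta|\nabla u|=0,\qquad \beta\in\R.
\end{equation}
Peres, Pete and Somersille \cite{PPS} proved that the biased game has a value, and that the values converge to the unique solution of~\eqref{e.pde} with the given boundary data. Their proof uses a backtracking strategy, two auxiliary ``favored'' games, and several martingale estimates.

Parts of the theory have since been simplified. Armstrong and Smart \cite{AS} proved Jensen's theorem by passing to a finite difference equation, to which they adapted an argument of Le Gruyer \cite{LG} for finite graphs. With Somersille \cite{ASS}, they extended this to~\eqref{e.pde} on Euclidean domains, and obtained existence by Perron's method. Their discrete comparison lemma concerns continuous functions, so it does not cover the game values. In the unbiased case, Han and Wang \cite{HW} proved it for bounded functions on infinite graphs, by estimates along descending paths. They deduced that the game has a value, and found convergent subsequences by an Arzel\`a--Ascoli argument. Also in the unbiased case, Bungert, Calder and Roith \cite{BCR} compared discrete and continuum solutions at an intermediate scale, using perturbation lemmas to absorb the errors. More recently, Chu \cite{Chu} gave a variational description of~\eqref{e.pde} and studied noncompact spaces, referring to \cite{PPS} for convergence in the compact case.

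Our contribution is a version of the discrete comparison lemma that needs no continuity and tolerates small errors, yet is no harder to prove than the version in \cite{AS,ASS}. With it, the argument that those papers use for uniqueness proves the whole theorem, and separate proofs of existence and convergence become unnecessary.
\medskip

A {\bf length space} is a metric space $(X,d)$ in which the distance between two points is the infimum of the lengths of the paths joining them. For $X\subset\R^n$, this infimum, taken over paths in $X$, defines the {\bf path metric}. We write $B_r(x)$ for the open ball, and call a move from $x$ to a point of $B_r(x)$ an {\bf $r$-step}.

Fix a nonempty closed set $Y\subset X$, a function $F:Y\to\R$, a step size $\eps>0$ and odds $\rho(\eps)>0$. In {\bf biased $\eps$-tug-of-war}, a token is placed in $X$. As long as it is outside $Y$, a coin is tossed, which player I wins with probability $p_\eps:=\rho(\eps)/(1+\rho(\eps))$, and the winner makes an $\eps$-step. When the token reaches a point $y\in Y$, player I receives $F(y)$ from player II. We call these games {\bf $\beta$-biased} if
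\begin{equation}\label{e.odds}
\beta_\eps:=\eps^{-1}\log\rho(\eps)\longrightarrow\beta\qquad\text{as }\eps\to0.
\end{equation}
This is weaker than the assumption in \cite{PPS}, which includes $\rho(0)=1$ and $\rho'(0)=\beta$.

A strategy chooses a player's move as a function of the history of the game. Given strategies $\sigma_I,\sigma_{II}$, let $F_-(\sigma_I,\sigma_{II})$ and $F_+(\sigma_I,\sigma_{II})$ both be the expected payment if the game ends almost surely, and let them be $-\infty$ and $+\infty$, respectively, if it does not. The {\bf value functions} of the two players are
$$u_I^\eps:=\sup_{\sigma_I}\inf_{\sigma_{II}}F_-(\sigma_I,\sigma_{II}),\qquad
u_{II}^\eps:=\inf_{\sigma_{II}}\sup_{\sigma_I}F_+(\sigma_I,\sigma_{II}).$$
They depend on the starting point, and equal $F$ on $Y$. If they coincide, the game {\bf has a value}, denoted by $u^\eps$.

Here is the main theorem of \cite{PPS}, with Lipschitz data relaxed to continuous data. Viscosity solutions are defined in Section~\ref{s.equiv}.

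\begin{theorem}\label{t.main}
Let $U\subset\R^n$ be a domain such that $X=\overline U$ is compact in the path metric. Let $F$ be continuous on $Y=\p U$, and let $\beta\in\R$. Then $F$ has exactly one continuous extension $u$ to $X$ that is a viscosity solution of~\eqref{e.pde} in $U$. Each $\beta$-biased $\eps$-game on $X$ has a value, and $\|u^\eps-u\|_\infty\to0$ as $\eps\to0$.
\end{theorem}

In a general length space, the equation is replaced by a comparison property. Put
$$c_\beta(t):=\int_0^t e^{-\beta s}\,ds.$$

\begin{definition}\label{d.cones}
For $z\in X$, $a\ge0$ and $b\in\R$, the functions
$$b+a\,c_\beta(d(\cdot,z))\qquad\text{and}\qquad b-a\,c_{-\beta}(d(\cdot,z))$$
are the positive and negative $\beta$-exponential cones with vertex $z$ and slope $a$.
\end{definition}

\begin{definition}\label{d.cec}
A continuous function $u$ on $X\setminus Y$ satisfies comparison with exponential cones from above (CECA) if the following holds for every bounded open set $V$ at positive distance from $Y$ and every positive cone $\varphi$ with vertex outside $V$: if $u\le\varphi$ on $\p V$, then $u\le\varphi$ on $V$. Comparison from below (CECB) is the same condition with negative cones and reversed inequalities. We write CEC when both hold.
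\end{definition}

The definition in \cite{PPS} allows cones of both signs in each comparison. We show in Section~\ref{s.equiv} that this makes no difference in $\R^n$. In general length spaces the signs have to be restricted as above, as is also done in \cite{Chu}; see the example in Section~\ref{s.remarks}. We prove the other two theorems of \cite{PPS} in the following form.

\begin{theorem}\label{t.equiv}
A continuous function on an open set $U\subset\R^n$ is a viscosity solution of~\eqref{e.pde} if and only if it satisfies CEC, with $X=\R^n$ and $Y=\R^n\setminus U$.
\end{theorem}

\begin{theorem}\label{t.general}
Let $X$ be a length space, and let $Y\subset X$ be a nonempty closed set with
\begin{equation}\label{e.width}
\sup_{x\in X}d(x,Y)<\infty.
\end{equation}
Let $F:Y\to\R$ be bounded and uniformly continuous, and let $\beta\in\R$. Then each $\beta$-biased $\eps$-game has a value, and $u^\eps$ converges uniformly as $\eps\to0$. The limit is the only bounded, uniformly continuous extension of $F$ to $X$ that satisfies CEC.
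\end{theorem}

If $X$ is compact, as in \cite{PPS}, then~\eqref{e.width} is automatic, and every continuous function is bounded and uniformly continuous. Condition~\eqref{e.width} is the ``finite width'' condition of \cite{HW}.
\medskip

The proof has five steps. The brackets indicate how each relates to earlier work.
\begin{enumerate}
\item \textsc{Dynamic programming}: $u_I^\eps$ is a bounded supersolution, and $u_{II}^\eps$ a bounded subsolution, of a discrete equation. [This is standard \cite{PSSW,PPS}.]
\item \textsc{Game value existence}: We prove the comparison lemma, which gives $u_I^\eps=u_{II}^\eps$. [This replaces the backtracking argument.]
\item \textsc{Comparison with exponential cones}: By the same lemma, $u^\eps$ can be compared with discrete cones. Hence it nearly satisfies an inequality that relates its suprema over concentric balls. [The exact inequality is the one behind \cite{AS,ASS}. Discrete cones are used in a similar way in \cite{BCR}.]
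\item \textsc{Convergence and uniqueness}: The lemma, now at a scale independent of $\eps$, compares any two sequences that nearly satisfy this inequality and its mirror image. [This replaces the favored games, and every other construction of a solution.]
\item \textsc{Equivalence}: In $\R^n$, the exact inequality characterizes viscosity subsolutions. [This follows the unbiased theory \cite{CEG,Cr}.]
\end{enumerate}
No result from these papers is used in the proofs.
\medskip

Until the end of Section~\ref{s.conv}, we work under the hypotheses of Theorem~\ref{t.general}. Exchanging the players replaces $(F,\rho,\beta)$ by $(-F,1/\rho,-\beta)$, and $(u_I^\eps,u_{II}^\eps)$ by $(-u_{II}^\eps,-u_I^\eps)$. Similarly, $u$ satisfies CECB for $\beta$ exactly when $-u$ satisfies CECA for $-\beta$. We refer to these facts as {\bf symmetry}.

For $r>0$ and $0<p<1$, define
$$S_rf(x):=\sup_{B_r(x)}f,\qquad I_rf(x):=\inf_{B_r(x)}f,\qquad T_{r,p}f:=p\,S_rf+(1-p)\,I_rf,$$
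and let $T^\eps:=T_{\eps,p_\eps}$. In a length space, the points reachable from $x$ in two $r$-steps form the ball $B_{2r}(x)$. Also, every step can be reversed. Therefore
\begin{equation}\label{e.SI}
S_rS_rf=S_{2r}f,\qquad I_rI_rf=I_{2r}f,\qquad S_rI_rf\le f\le I_rS_rf.
\end{equation}

\begin{lemma}\label{l.dpp}
We have $\inf F\le u_I^\eps\le u_{II}^\eps\le\sup F$, and
$$u_I^\eps\ge T^\eps u_I^\eps,\qquad u_{II}^\eps\le T^\eps u_{II}^\eps\qquad\text{on }X\setminus Y.$$
\end{lemma}

\begin{proof}
By~\eqref{e.width}, there is an $N$ such that $Y$ can be reached from any point in at most $N$ $\eps$-steps. If a player always moves so as to reduce the number of steps needed, then any $N$ consecutive wins of his end the game. So either player can force the game to end almost surely, which gives the two outer bounds. The middle one follows from $F_-\le F_+$.

Let the game start at $x\notin Y$, and fix $\delta>0$. If player I wins the first toss, let him move to a point where $u_I^\eps>S_\eps u_I^\eps(x)-\delta$. Whatever the next position $x_1$ is, let him continue with a strategy that guarantees $u_I^\eps(x_1)-\delta$ from there. Against any opponent, the game then ends almost surely, with expected payment at least $T^\eps u_I^\eps(x)-2\delta$. This proves the inequality for $u_I^\eps$, and the one for $u_{II}^\eps$ follows by symmetry.
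\end{proof}

\section{Game value existence}\label{s.value}

For $W\subset X$, let $\p_rW:=\{x\notin W: d(x,W)<r\}$ be the set of points at which an $r$-step can land when it leaves $W$.

\begin{lemma}[Comparison]\label{l.key}
Fix $r>0$, $0<p<1$ and $W\subset X\setminus Y$. Let $(f_j)$ and $(g_j)$ be uniformly bounded sequences of functions on $W\cup\p_rW$ such that
\begin{equation}\label{e.subsuper}
f_j\le T_{r,p}f_j+\eta_j\qquad\text{and}\qquad g_j\ge T_{r,p}g_j-\eta_j\qquad\text{on }W,
\end{equation}
where the constants $\eta_j$ tend to $0$. Then
$$\limsup_{j\to\infty}\,\sup_W\,(f_j-g_j)\le\limsup_{j\to\infty}\,\sup_{\p_rW}(f_j-g_j).$$
\end{lemma}

For a single pair $f,g$ on a finite graph, one would maximize $f-g$, break ties by maximizing $f$, and break the remaining ties by moving as close to the boundary as possible. The first two choices are those made in \cite{AS,ASS}, following \cite{LG}. In our setting such a point need not exist, so we make the three choices among the limiting \emph{values} instead.

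\begin{proof}
We may assume $W\ne\emptyset$. Write $W':=W\cup\p_rW$ and $h_j:=f_j-g_j$. Let $k(x)$ be the least number of $r$-steps leading from $x$ to a point outside $W$. By~\eqref{e.width}, $k$ is bounded. Define $\Psi_j:W'\to\R^3$ by
$$\Psi_j(x):=\big(h_j(x),\ f_j(x),\ -k(x)\big),$$
and let $K:=\bigcap_{i}\overline{\bigcup_{j\ge i}\Psi_j(W')}$. This is the set of all subsequential limits of sequences $\Psi_j(x_j)$ with $x_j\in W'$. It is nonempty and compact, so it has a lexicographically largest point $(M,m,-\ell)$. Note that $M=\limsup_j\sup_{W'}h_j$.

Passing to a subsequence, choose $x_j\in W'$ with $\Psi_j(x_j)\to(M,m,-\ell)$ and $k(x_j)=\ell$. If $\ell=0$, then $x_j\in\p_rW$, and the lemma follows. So suppose that $\ell\ge1$, that is, $x_j\in W$.

Along a further subsequence, $S_rf_j(x_j)$ converges to some $m'\ge m$. We choose $y_j\in B_r(x_j)$ with $f_j(y_j)\to m'$, as follows.
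\begin{itemize}
\item If $m'>m$, we take any such points.
\item If $m'=m$, then the first inequality in~\eqref{e.subsuper} forces $I_rf_j(x_j)\to m$. Thus every choice of $y_j\in B_r(x_j)$ has $f_j(y_j)\to m$, and we take one with $k(y_j)=\ell-1$.
\end{itemize}
In both cases,
$$(S_rf_j-S_rg_j)(x_j)\le h_j(y_j)+o(1),\qquad (I_rf_j-I_rg_j)(x_j)\le\sup_{W'}h_j\le M+o(1).$$
Subtracting the two inequalities in~\eqref{e.subsuper} at $x_j$ therefore gives
$$M\le p\,h_j(y_j)+(1-p)M+o(1),$$
so $h_j(y_j)\to M$. Now consider a limit point of $\Psi_j(y_j)$. It lies in $K$, and it has the form $(M,m',\cdot)$ with $m'>m$ in the first case, and $(M,m,-\ell+1)$ in the second. Either way it is lexicographically larger than $(M,m,-\ell)$, a contradiction.
\end{proof}

\begin{theorem}\label{t.value}
Every $\eps$-game has a value, and $u^\eps=T^\eps u^\eps$ on $X\setminus Y$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l.dpp}, we can apply Lemma~\ref{l.key} to the constant sequences $f_j=u_{II}^\eps$ and $g_j=u_I^\eps$, with $r=\eps$, $p=p_\eps$ and $W=X\setminus Y$. The two functions agree on $Y$, so $u_{II}^\eps\le u_I^\eps$. Both claims now follow from Lemma~\ref{l.dpp}.
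\end{proof}

\section{Comparison with exponential cones}\label{s.cones}

For $r>0$, set
$$X_r:=\{x: d(x,Y)>2r\},\qquad \lambda_r:=\frac{c_\beta(r)}{c_\beta(2r)}=\frac{1}{1+e^{-\beta r}}.$$
Replacing $\beta$ by $-\beta$ turns $\lambda_r$ into $1-\lambda_r$.

\begin{lemma}\label{l.exact}
Let $v$ be bounded and continuous on $X\setminus Y$. If $v$ satisfies CECA, then
\begin{equation}\label{e.sub}
S_rv\le\lambda_rS_{2r}v+(1-\lambda_r)v\qquad\text{on }X_r,\text{ for all }r>0.
\end{equation}
If $v$ satisfies CECB, then
\begin{equation}\label{e.super}
I_rv\ge(1-\lambda_r)I_{2r}v+\lambda_rv\qquad\text{on }X_r,\text{ for all }r>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in X_r$ and $V=B_{2r}(z)\setminus\{z\}$. By continuity, the positive cone
$$v(z)+\frac{S_{2r}v(z)-v(z)}{c_\beta(2r)}\,c_\beta(d(\cdot,z))$$
is at least $v$ on $\p V$. By CECA, it is at least $v$ on $B_{2r}(z)$. Taking the supremum over $B_r(z)$ gives~\eqref{e.sub}, and~\eqref{e.super} follows by symmetry.
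\end{proof}

The game values satisfy these inequalities only in the limit, which suggests the following definition.

\begin{definition}\label{d.asymp}
A uniformly bounded sequence $(f_j)$ of functions on $X$ is an asymptotic subsolution for $(\beta,F)$ if:
\begin{itemize}
\item[(A)] for each $r>0$, we have $S_rf_j\le\lambda_rS_{2r}f_j+(1-\lambda_r)f_j+o(1)$ as $j\to\infty$, uniformly on $X_r$;
\item[(B)] for each $\delta>0$, there is an $r>0$ such that $S_rf_j\le F+\delta$ on $Y$ for all large $j$.
\end{itemize}
A sequence $(g_j)$ is an asymptotic supersolution for $(\beta,F)$ if $(-g_j)$ is an asymptotic subsolution for $(-\beta,-F)$.
\end{definition}

To verify this for the game values, we compare them with cones.

\begin{lemma}\label{l.cones}
For each $R>0$ there is a function $\eta(\eps)$, tending to $0$ as $\eps\to0$, with the following property. If $\eps\le1$, if $\varphi$ is a positive cone with vertex $z$ and slope $a$, and if $W\subset B_R(z)\setminus(Y\cup\{z\})$, then
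$$\sup_W\,(u^\eps-\varphi)\le\sup_{\p_\eps W}(u^\eps-\varphi)+a\,\eta(\eps).$$
\end{lemma}

\begin{proof}
Let $d^\eps(x,z)$ be $\eps$ times the least number of $\eps$-steps from $x$ to $z$, so that $d\le d^\eps\le d+\eps$. Write $c:=c_{\beta_\eps}$, and replace $\varphi=b+a\,c_\beta(d(\cdot,z))$ by the discrete cone
$$\varphi^\eps:=b+a\,c(d^\eps(\cdot,z)).$$
Since $p_\eps/(1-p_\eps)=e^{\beta_\eps\eps}$ and $c(t+\eps)-c(t)=e^{-\beta_\eps\eps}\big(c(t)-c(t-\eps)\big)$, we have
$$p_\eps\,c(t+\eps)+(1-p_\eps)\,c(t-\eps)=c(t).$$
If $x\ne z$ and $t=d^\eps(x,z)$, then on $B_\eps(x)$ the function $d^\eps(\cdot,z)$ is at most $t+\eps$ and takes the value $t-\eps$. Hence $T^\eps\varphi^\eps\le\varphi^\eps$ on $W$. Lemma~\ref{l.key}, for the constant sequences $u^\eps$ and $\varphi^\eps$, gives
$$\sup_W\,(u^\eps-\varphi^\eps)\le\sup_{\p_\eps W}(u^\eps-\varphi^\eps).$$
Finally, $W\cup\p_\eps W\subset B_{R+1}(z)$, and on this ball $|\varphi^\eps-\varphi|\le a\,\eta(\eps)/2$, where
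$$\eta(\eps):=2\sup\big\{|c_{\beta_\eps}(s)-c_\beta(t)|: 0\le t\le R+1,\ t\le s\le t+\eps\big\}.$$
This tends to $0$ by~\eqref{e.odds}.
\end{proof}

\begin{lemma}\label{l.asymp}
If $\eps_j\to0$, then $(u^{\eps_j})$ is both an asymptotic subsolution and an asymptotic supersolution for $(\beta,F)$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to check (A) and (B). Fix $0<r<R$, and let $\eps<\min\{1,R-r\}$. For $z\in X$, put $Y_z:=Y\cup\{z\}$ and
$$b:=\sup_{B_R(z)\cap Y_z}u^\eps,\qquad a:=\frac{S_Ru^\eps(z)-b}{c_\beta(R)},\qquad \varphi:=b+a\,c_\beta(d(\cdot,z)).$$
Then $0\le a\le\osc F/c_\beta(R)$, where $\osc F:=\sup F-\inf F$.

Let $W:=B_{R-\eps}(z)\setminus Y_z$, so that $\p_\eps W\subset B_R(z)$. On $B_R(z)\cap Y_z$ we have $u^\eps\le b\le\varphi$. Any other point of $\p_\eps W$ is at distance at least $R-\eps$ from $z$, and there
$$u^\eps\le b+a\,c_\beta(R)\le\varphi+a\big(c_\beta(R)-c_\beta(R-\eps)\big).$$
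By Lemma~\ref{l.cones}, $u^\eps\le\varphi+o(1)$ on $W$, and hence on all of $B_r(z)$. Thus, as $\eps\to0$,
\begin{equation}\label{e.balls}
S_ru^\eps(z)\le b+\frac{c_\beta(r)}{c_\beta(R)}\big(S_Ru^\eps(z)-b\big)+o(1),\qquad\text{uniformly in }z\in X.
\end{equation}

If $R=2r$ and $z\in X_r$, then $b=u^\eps(z)$, and~\eqref{e.balls} is (A). For (B), use the uniform continuity of $F$ to choose $R$ such that $b\le F(z)+\delta/3$ for all $z\in Y$. Then choose $r<R$ such that $c_\beta(r)\osc F\le c_\beta(R)\,\delta/3$, and apply~\eqref{e.balls}.
\end{proof}

\section{Convergence and uniqueness}\label{s.conv}

We now pass to suprema and infima over balls, as in \cite{AS,ASS}, and use Lemma~\ref{l.key} in its full form. The radius of the balls stays fixed while $j\to\infty$.

\begin{proposition}\label{p.compare}
Let $(f_j)$ be an asymptotic subsolution and $(g_j)$ an asymptotic supersolution for $(\beta,F)$. Then for each $\delta>0$ there is an $r>0$ such that
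\begin{equation}\label{e.compare}
\limsup_{j\to\infty}\,\sup_X\,(S_rf_j-I_rg_j)\le2\delta.
\end{equation}
In particular, $\limsup_j\sup_X(f_j-g_j)\le0$.
\end{proposition}

\begin{proof}
By (B), we can choose $r$ such that $S_{4r}f_j\le F+\delta$ and $I_{4r}g_j\ge F-\delta$ on $Y$ for all large $j$. Put $\hat f_j:=S_rf_j$ and $\check g_j:=I_rg_j$. If $x\notin X_r$, then $B_r(x)\subset B_{4r}(y)$ for some $y\in Y$. Hence $\hat f_j-\check g_j\le2\delta$ outside $X_r$ for all large $j$.

On $X_r$, condition (A) and~\eqref{e.SI} give, with uniform error terms,
\begin{align*}
\hat f_j&\le\lambda_rS_{2r}f_j+(1-\lambda_r)f_j+o(1)\le T_{r,\lambda_r}\hat f_j+o(1),\\
\check g_j&\ge\lambda_rg_j+(1-\lambda_r)I_{2r}g_j-o(1)\ge T_{r,\lambda_r}\check g_j-o(1).
\end{align*}
Lemma~\ref{l.key} with $W=X_r$ now yields~\eqref{e.compare}. The last claim follows because $f_j-g_j\le\hat f_j-\check g_j$.
\end{proof}

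\begin{proof}[Proof of Theorem~\ref{t.general}]
The games have values by Theorem~\ref{t.value}. For any two sequences $\eps_j,\eps_j'\to0$, Lemma~\ref{l.asymp} and Proposition~\ref{p.compare} show that $\|u^{\eps_j}-u^{\eps_j'}\|_\infty\to0$. By the Cauchy criterion, $u^\eps$ converges uniformly to a bounded function $u$, which equals $F$ on $Y$. Taking $f_j=g_j=u^{\eps_j}$ in~\eqref{e.compare} gives $S_ru-I_ru\le2\delta$, so $u$ is uniformly continuous.

Next let $V$ and $\varphi$ be as in Definition~\ref{d.cec}, with $u\le\varphi$ on $\p V$. Each point of $\p_\eps V$ is joined to $V$ by a path shorter than $\eps$, so it lies within distance $\eps$ of $\p V$. Since $u-\varphi$ is uniformly continuous on bounded sets and $u^\eps\to u$ uniformly, we get $u^\eps-\varphi\le o(1)$ on $\p_\eps V$. Letting $\eps\to0$ in Lemma~\ref{l.cones}, with $W=V$, shows that $u\le\varphi$ on $V$. Thus $u$ satisfies CECA, and by symmetry CECB.

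Finally, let $v$ be a bounded, uniformly continuous extension of $F$ that satisfies~\eqref{e.sub} and~\eqref{e.super}. By Lemma~\ref{l.exact}, this covers every such extension that satisfies CEC. The constant sequence $(v)$ is both an asymptotic subsolution and an asymptotic supersolution. Comparing it with $(u^{\eps_j})$ by Proposition~\ref{p.compare} gives $v=u$.
\end{proof}

\section{Equivalence between viscosity solutions and CEC}\label{s.equiv}

Let $U\subset\R^n$ be open. Until the proof of Theorem~\ref{t.main}, we take $X=\R^n$ with the Euclidean metric and $Y=\R^n\setminus U$. Write $\Phi\psi:=\Delta_\infty\psi+\beta|\nabla\psi|$.

\begin{definition}
A continuous function $u$ on $U$ is a viscosity subsolution of~\eqref{e.pde} if $\Phi\psi(x)\ge0$ whenever $\psi$ is $C^2$ near $x\in U$, $\nabla\psi(x)\ne0$, and $u-\psi$ has a local maximum at $x$. It is a viscosity supersolution if $-u$ is a subsolution with $-\beta$ in place of $\beta$. It is a viscosity solution if it is both.
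\end{definition}

As in \cite{PPS}, no condition is imposed when $\nabla\psi(x)=0$. Theorem~\ref{t.equiv} follows by symmetry from the next proposition, whether one allows cones of one sign or of both signs in the definition of CEC.

\begin{proposition}\label{p.equiv}
For a continuous function $u$ on $U$, the following are equivalent:
\begin{enumerate}
\item[(i)] $u$ is a viscosity subsolution of~\eqref{e.pde};
\item[(ii)] $u$ satisfies comparison from above with cones of both signs;
\item[(iii)] $u$ satisfies CECA;
\item[(iv)] $u$ satisfies~\eqref{e.sub}.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i). Let $V$ be a bounded open set with $\overline V\subset U$, and let $\varphi=b\pm a\,c_{\pm\beta}(|\cdot-z|)$ be a cone with $z\notin V$. For $\delta>0$, put
$$\psi:=b\pm(a+\delta)\,c_{\pm(\beta+\delta)}(|\cdot-z|).$$
On $V$ we have $\nabla\psi\ne0$ and $\Delta_\infty\psi=-(\beta+\delta)|\nabla\psi|$, so $\Phi\psi<0$. Hence $u-\psi$ has no local maximum in $V$, and its maximum over $\overline V$ is attained on $\p V$. Letting $\delta\to0$ gives (ii).

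Clearly (ii) implies (iii). The proof of Lemma~\ref{l.exact} shows that (iii) implies (iv), since $u$ is bounded on each closed ball in $U$.

Assume (iv). Let $u-\psi$ have a local maximum at $x$, with $u(x)=\psi(x)$ and $\nabla\psi(x)\ne0$. Put $\nu:=\nabla\psi(x)/|\nabla\psi(x)|$. For small $r>0$, let $z:=x-r\nu$, and let $x+r\xi_r$ maximize $\psi$ over the closure of $B_{2r}(z)$. Since $x$ lies in the closure of $B_r(z)$, inequality~\eqref{e.sub} at $z$ gives
\begin{equation}\label{e.test}
\psi(x)\le S_ru(z)\le\lambda_r\,\psi(x+r\xi_r)+(1-\lambda_r)\,\psi(x-r\nu).
\end{equation}
The vector $\xi_r$ lies in the ball $\{|\xi+\nu|\le2\}$, on which $\langle\xi,\nu\rangle\le1$, with equality only at $\xi=\nu$. Since $\psi(x+r\xi_r)\ge\psi(x+r\nu)$, a first order expansion shows that $\langle\xi_r,\nu\rangle\to1$, and hence $\xi_r\to\nu$. Expanding~\eqref{e.test} to second order and using $\langle\xi_r,\nu\rangle\le1$, we get
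$$0\le(2\lambda_r-1)\,r\,|\nabla\psi(x)|+\frac{r^2}{2}\,\Delta_\infty\psi(x)+o(r^2).$$
As $2\lambda_r-1=\beta r/2+o(r)$, it follows that $\Phi\psi(x)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Give $X=\overline U$ its path metric $d$. The identity map from $(X,d)$ to $X$ with the Euclidean metric is continuous, and hence a homeomorphism by compactness. So the hypotheses of Theorem~\ref{t.general} hold. Let $u$ be the uniform limit of the game values.

For $x\in U$, the number $d(x,Y)$ is the Euclidean distance from $x$ to $\p U$, and the balls about $x$ of smaller radius are the same in both metrics. Hence~\eqref{e.sub} and~\eqref{e.super} mean the same in both metrics. By Proposition~\ref{p.equiv} and symmetry, a continuous function is a viscosity solution in $U$ exactly when it satisfies these two inequalities. The function $u$ satisfies them by Lemma~\ref{l.exact}. By the last paragraph of the proof of Theorem~\ref{t.general}, no other continuous extension of $F$ does.
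\end{proof}

\section{Concluding remarks}\label{s.remarks}

\noindent{\bf The signs of the cones.}
Let $X=[0,1]$, $Y=\{0\}$ and $F(0)=0$, so that every game value is identically $0$. The open set $V=(1/2,1]$ has boundary $\{1/2\}$. A nonconstant negative cone with vertex $0$ that vanishes at $1/2$ is strictly negative on $V$. So in a general length space, the limit of the game values need not satisfy comparison from above with negative cones. This is why Definition~\ref{d.cec} restricts the signs. The restriction enlarges the class in which uniqueness is asserted, and it has no bearing on Theorem~\ref{t.main}.
\medskip

\noindent{\bf The role of compactness.}
Compactness of $X$ is replaced in Theorem~\ref{t.general} by~\eqref{e.width}, which cannot simply be dropped. As observed in \cite{PPS}, if $X=[0,\infty)$, $Y=\{0\}$ and $\beta>0$, then all the functions $a\,c_\beta(x)$ with $a\ge0$ are bounded solutions vanishing on $Y$.
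\medskip

\noindent{\bf Rate of convergence.}
The proof of Lemma~\ref{l.key} gives no bound in terms of the errors $\eta_j$, so we obtain no rate under~\eqref{e.odds} alone. For the odds $\rho(\eps)=e^{\beta\eps}$ there are no errors to absorb: we have $p_\eps=\lambda_\eps$, so~\eqref{e.sub} and~\eqref{e.SI} give $S_\eps u\le T^\eps S_\eps u$ on $X_\eps$. Lemma~\ref{l.key} then yields
$$\sup_X\,(u-u^\eps)\le\sup_{X\setminus X_\eps}(S_\eps u-u^\eps),$$
and the symmetric bound holds for $u^\eps-u$. For these odds, the error on all of $X$ is thus controlled by the behavior of $u$ and $u^\eps$ within distance $3\eps$ of $Y$.

\end{document}
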